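\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{{\sf F}}
\newcommand{\sG}{{\sf G}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\sm}{\setminus}

\begin{document}
\title{A Corrected Variational Principle for Dual Reproducing Kernel
Hilbert Spaces and a Short Proof of Its Application}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bounded, injective, positive operator $A$ on $l^2(E)$, with $E$
countable, determines a dual pair of Hilbert spaces $\cH_-$ and $\cH_+$.
Yoo's variational principle states that two extremal values $\alpha$ and
$\beta$, one in each space, have product one whenever $\cH_-$ is
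functionally completed. We show that this statement is false: a
five-diagonal matrix satisfies the hypothesis and has $\alpha\beta\ge3$.
The principle becomes true for every $A$ when infinitely supported
competitors are allowed in the definition of $\beta$, and its proof is then
one orthogonal projection. We also determine exactly when the original form
holds. The same projection gives short proofs of both theorems that Yoo
derived from the principle: the Papangelou intensities of the determinantal
point process with kernel $A(I+A)^{-1}$ converge to $\alpha$, and this
process is the unique Gibbs measure for the potential $-\log\det A$.
Neither theorem needs functional completion.
\end{abstract}
{\bf Running head}. A Corrected Variational Principle

\section{Introduction}
This paper concerns the variational principle of Yoo \cite{Y1} for a dual
pair of reproducing kernel Hilbert spaces (RKHS's), and its use in the
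theory of determinantal point processes (DPP's).

Let $E$ be countable and let $A$ be a bounded, injective, positive operator
on $\cH_0:=l^2(E)$, whose standard basis is $\{e_x\}$. The quadratic forms
of $A$ and $A^{-1}$ give Hilbert spaces $\cH_-\supset\cH_0\supset\cH_+$.
Write $\sF_R$ for the functions with finite support contained in $R$. The
hypothesis (H) of \cite{Y1} requires $\cH_-$ to be an RKHS on $E$. Under
(H), each partition $E=\{x_0\}\cup R_1\cup R_2$ gives two numbers
\begin{equation}\label{eq:ab}
\alpha:=\inf_{f\in\sF_{R_1}}\|e_{x_0}-f\|_-^2,\qquad
\beta:=\inf_{g\in\sF_{R_2}}\|e_{x_0}-g\|_+^2 .
\end{equation}

Shirai and Takahashi \cite[Theorems 6.2 and 6.3]{ST} proved
$\alpha\beta=1$ for boundedly invertible $A$, and showed that the DPP with
kernel $A(I+A)^{-1}$ is then a unique Gibbs measure. The main theorem of
Yoo \cite[Theorem 2.3]{Y1} asserts $\alpha\beta=1$ under (H) alone. Its
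proof uses Aronszajn's restriction and limit theorems, a perturbation of
$A$, and closed quadratic forms. A second proof is offered in \cite{Y2},
and the statement is used in \cite{CY}.\footnote{Numbers of results in
\cite{Y1} refer to the arXiv version of June 2005. The published theorem is
quoted in the same form in \cite[Subsection 2.3]{CY}. We have not examined
the argument of \cite{Y2}; our counterexample concerns the statement
itself.}

{\it The assertion is false in this generality} (Theorem \ref{thm:counter}),
so we cannot give a simpler proof of it as stated. We prove two
replacements (Theorem \ref{thm:VP}). First, the identity holds once the
functions $g$ in \eqref{eq:ab} may have infinite support. Second, the
original identity holds for all partitions precisely when $\{e_x\}$ is a
strong Markushevich basis of $\cH_+$.

The counterexample invalidates the proofs of the two other main results,
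\cite[Theorems 2.4 and 2.5]{Y1}, on the Papangelou intensity and the Gibbs
property. Those results are nevertheless true. We prove them in full, and
without (H) (Theorems \ref{thm:PI} and \ref{thm:Gibbs}). In \cite{ST,Y1}
the lower bound on the intensity comes from exchanging particles and holes,
which brings in $A^{-1}$ and $\beta$. We get it by completing a square. For
uniqueness, strong convergence of operators replaces the computation with
block determinants.

Several ingredients come from earlier work. The projection $w$ in
\eqref{eq:w} occurs in the first step of Yoo's proof. The Schur complement
formulas and the matrix $\Phi$ of Section 4 are used in \cite{ST,Y1}, and
the upper bound on the intensity is in \cite{GY,Y1}. Our lower bound tests
against a square summable function vanishing on the configuration, an idea
suggested by the completeness theorems of Lyons \cite[Theorem 7.11]{L} and
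of Bufetov, Qiu and Shamov \cite{BQS}. Markushevich bases that are not
strong are classical \cite{Ma}. Our example is a rescaled Larson--Wogen
system \cite{LW}; the strong members of that family were determined in
\cite{KLP} (see also \cite{P}). The proofs below rely only on elementary
Hilbert space and matrix theory, martingale convergence, and the standard
facts on DPP's recalled in Subsection 2.2.

Section 2 fixes the notation and states the results. Section 3 contains the
corrected principle and the counterexample, and Section 4 the application
to DPP's. The Appendix gives examples in which the original identity holds,
and removes (H) from the proof of uniqueness.

\section{Preliminaries and Main Results}
Throughout, $A$ is a bounded positive operator on $\cH_0$ with
$\ker A=\{0\}$. Inner products are linear in the second variable, and
$\La\Subset E$ means that $\La$ is a finite subset of $E$. We write $P_R$
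for multiplication by the indicator of $R$, and $T_R$ for the principal
submatrix of $T$ on $R$, with $\det T_\emptyset=1$.

\subsection{Reproducing Kernel Hilbert Spaces}
Let $\cH_-$ be the completion of $\cH_0$ for $(f,g)_-:=(f,Ag)_0$. Since
$\|Af\|_0^2\le\|A\|\,\|f\|_-^2$, the operator $A$ extends to a bounded map
$A:\cH_-\to\cH_0$, and
\begin{equation}\label{eq:pair}
(f,u)_-=(f,Au)_0,\qquad f\in\cH_0,\ u\in\cH_- .
\end{equation}
In particular $(Au)(x)=(e_x,u)_-$, and the extension is injective. Its
range $\cH_+\subset\cH_0$, normed by $\|Au\|_+:=\|u\|_-$, is the completion
of $A\cH_0$ for the form $(g,A^{-1}g)_0$. It is the RKHS with kernel
$A(x,y)$.

The following hypothesis says that $\cH_-$ is a functional completion in
the sense of \cite{Ar}. We assume it only where we say so.

\medskip
(H) Each evaluation $f\mapsto f(x)$ extends continuously from $\cH_0$ to
$\cH_-$, and only the zero vector of $\cH_-$ vanishes at every site.

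\medskip
Under (H) we have $f(x)=(k_x,f)_-$ for vectors $k_x$ whose span is dense in
$\cH_-$. By \eqref{eq:pair}, $Ak_x=e_x$. Hence $\sF_E$ is a dense subspace
of $\cH_+$, and the Cauchy--Schwarz inequality for $f$ and
$\sum_x g(x)k_x$ gives
\begin{equation}\label{eq:CS}
\Big|\sum_x\overline{g(x)}f(x)\Big|\le\|g\|_+\|f\|_-,
\qquad g\in\sF_E,\ f\in\cH_- .
\end{equation}

For $R\subset E$, let $Q_R$ be the orthogonal projection of $\cH_-$ onto
the closure of $\sF_R$. Thus $Q_{R\cap\La}\to Q_R$ strongly as
$\La\uparrow E$. Let $\sG_R$ be the closed subspace of $\cH_+$ consisting
of all its functions that vanish outside $R$.

\subsection{Determinantal Point Processes on Discrete Sets}
A configuration is a subset $\xi\subset E$. We put $\xi_R:=\xi\cap R$,
write unions by juxtaposition, and denote by $\cF_R$ the $\sigma$-algebra
generated by the events $\{x\in\xi\}$, $x\in R$. We use two standard facts
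\cite{L,ST}.

First, for an operator $0\le K\le I$ there is exactly one probability
measure with $\mu(\xi\supset X)=\det K_X$ for all $X\Subset E$, the DPP
with kernel $K$. Second, for a matrix $T\ge0$ on a finite set, the weights
\begin{equation}\label{eq:Lens}
\zeta\mapsto\det T_\zeta/\det(I+T)
\end{equation}
sum to one and define the DPP with kernel $T(I+T)^{-1}$.

From now on $K:=A(I+A)^{-1}$, and $\mu$ is its DPP. The marginal $\mu_\La$
on $\La\Subset E$ is therefore \eqref{eq:Lens} for the strictly positive
matrix
\[
A_{[\La]}:=K_\La(I-K_\La)^{-1}.
\]

Gibbs measures are defined as in \cite{Y1}. The potential of a finite
configuration is $V(\xi):=-\log\det A_\xi$. For $\zeta\subset\La\Subset E$
and any $\xi$, set
\begin{equation}\label{eq:spec}
\begin{split}
H_\La(\zeta;\xi)&:=\lim_{\De\uparrow E}
 \big[V(\zeta\xi_{\De\sm\La})-V(\xi_{\De\sm\La})\big],\\
\gamma_\La(\zeta;\xi)&:=e^{-H_\La(\zeta;\xi)}\Big/
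 \sum_{\zeta'\subset\La}e^{-H_\La(\zeta';\xi)} .
\end{split}
\end{equation}
A probability measure $\nu$ is a {\it Gibbs measure} for $V$ if, for every
$\La\Subset E$, the conditional law of the configuration in $\La$ given
$\cF_{\La^c}$ is $\gamma_\La(\,\cdot\,;\xi)$ for $\nu$-almost all $\xi$.

\subsection{Results}
Fix a partition $E=\{x_0\}\cup R_1\cup R_2$, where $R_1$ or $R_2$ may be
empty. The number $\alpha$ in \eqref{eq:ab} is defined without (H). It is
the decreasing limit, as $\La\uparrow E$, of
\[
\alpha_\La:=\inf_{f\in\sF_{R_1\cap\La}}\|e_{x_0}-f\|_-^2 .
\]
In place of $\beta$ we consider
\begin{equation}\label{eq:bstar}
\beta_*:=\inf\big\{\|g\|_+^2:\ g\in\cH_+,\ g(x_0)=1,\ g=0\text{ on }R_1\big\},
\end{equation}
with the conventions $\inf\emptyset=\infty$ and $1/\infty=0$.

\begin{thm}\label{thm:VP}
{\rm(a)} For every $A$ and every partition, $\alpha=1/\beta_*$.

{\rm(b)} Assume {\rm(H)}. Then $\alpha>0$ and
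$\alpha\beta\ge\alpha\beta_*=1$. The equality $\alpha\beta=1$ holds for all
partitions if and only if
\begin{equation}\tag{S}
\sF_R\text{ is dense in }\sG_R\text{ for every }R\subset E .
\end{equation}
\end{thm}

Condition (S) is what it means for the Markushevich basis $\{e_x\}$ of
$\cH_+$ to be strong. It does not follow from (H).

\begin{thm}\label{thm:counter}
There are a five-diagonal operator $A$ on $l^2(\{0,1,2,\dots\})$ satisfying
{\rm(H)} and a partition for which $\alpha\ge4$ and $\beta\ge3/4$.
\end{thm}

We turn to the DPP. For $x_0\notin\xi$ and $x_0\in\La\Subset E$, the local
Papangelou intensity is
\[
\alpha_{[\La]}:=\frac{\mu_\La(x_0\xi_\La)}{\mu_\La(\xi_\La)}
=\frac{\det (A_{[\La]})_{x_0\xi_\La}}{\det (A_{[\La]})_{\xi_\La}} .
\]

\begin{thm}\label{thm:PI}
For every $A$, every $x_0$ and every configuration $\xi\not\ni x_0$,
\[
\lim_{\La\uparrow E}\alpha_{[\La]}=\alpha,
\]
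where $\alpha$ is taken with $R_1=\xi$.
\end{thm}

\begin{thm}\label{thm:Gibbs}
For every $A$, the limits in \eqref{eq:spec} exist in $(-\infty,\infty]$,
and $\mu$ is the unique Gibbs measure for $V$. Under {\rm(H)} all these
limits are finite.
\end{thm}

Under (H), the last two theorems are Theorems 2.4 and 2.5 of \cite{Y1}.

\section{Proof of the Variational Principle and the Counterexample}

\subsection{Proof of Theorem \ref{thm:VP}}
Put $w:=(I-Q_{R_1})e_{x_0}\in\cH_-$. By the definition of $\alpha$ and by
\eqref{eq:pair},
\begin{equation}\label{eq:w}
\|w\|_-^2=\alpha,\qquad (Aw)(x_0)=\alpha,\qquad Aw=0\ \text{ on }R_1 .
\end{equation}

(a) For $g=Au$, the constraints in \eqref{eq:bstar} read
$(e_{x_0},u)_-=1$ and $Q_{R_1}u=0$. They imply
\[
1=(w,u)_-\le\sqrt\alpha\,\|u\|_-=\sqrt\alpha\,\|g\|_+ .
\]
If $\alpha=0$, no such $g$ exists. If $\alpha>0$, then $g=Aw/\alpha$
satisfies the constraints and gives equality.

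(b) Under (H), $g=e_{x_0}$ is allowed in \eqref{eq:bstar}, so
$\beta_*<\infty$ and $\alpha>0$. The numbers $\beta$ and $\beta_*$ are the
squared distances in $\cH_+$ from $e_{x_0}$ to $\sF_{R_2}$ and to the
larger space $\sG_{R_2}$. Hence $\beta\ge\beta_*$, with equality under (S).

Conversely, suppose that $\beta=\beta_*$ for all partitions, and let
$g\in\sG_R$ be orthogonal to $\sF_R$ in $\cH_+$. Given $x_0\notin R$, take
$R_2=R$. The point $p$ of $\overline{\sF_R}$ nearest to $e_{x_0}$ is then
also the nearest point of $\sG_R$. So $g$ is orthogonal to both
$e_{x_0}-p$ and $p$, hence to $e_{x_0}$. Thus $g$ is orthogonal to the
dense subspace $\sF_E$, and $g=0$. This proves (S). \qed

\subsection{Proof of Theorem \ref{thm:counter}}
Let $E=\{0,1,2,\dots\}$. For any function $f$ on $E$ and $n\ge0$, define
\begin{align*}
(Cf)(2n)&:=4^{-n}f(2n),\\
(Cf)(2n+1)&:=f(2n+1)+2f(2n)-f(2n+2).
\end{align*}
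The map $C$ is a bijection of $\mathbb C^E$, because $Cf=h$ is equivalent to
\begin{equation}\label{eq:inv}
\begin{split}
f(2n)&=4^nh(2n),\\
f(2n+1)&=h(2n+1)-2\cdot4^nh(2n)+4^{n+1}h(2n+2).
\end{split}
\end{equation}
Its matrix is tridiagonal with bounded entries. Hence $A:=C^*C$ is bounded,
positive, injective and five-diagonal on $\cH_0$, and $\|f\|_-=\|Cf\|_0$.

{\it Step 1: The hypothesis} (H). The functions $f$ with $Cf\in l^2(E)$,
normed by $\|Cf\|_0$, form a Hilbert space containing $\cH_0$. By
\eqref{eq:inv}, evaluations are continuous on it, and its orthonormal basis
$\{C^{-1}e_x\}$ consists of finitely supported functions. So $\cH_0$ is
dense in this space, which is therefore $\cH_-$, and (H) holds.

{\it Step 2: The bound on $\alpha$.} Take $x_0=0$, $R_1=\{2,4,\dots\}$ and
$R_2=\{1,3,\dots\}$. If $f\in e_0+\sF_{R_1}$, then $(Cf)(0)=1$ and
\[
\sum_{n\ge0}2^{-n-1}(Cf)(2n+1)
=\sum_{n\ge0}\big(2^{-n}f(2n)-2^{-n-1}f(2n+2)\big)=1 .
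\]
Since $\sum_n4^{-n-1}=1/3$, the Cauchy--Schwarz inequality gives
$\sum_n|(Cf)(2n+1)|^2\ge3$. Thus $\alpha\ge4$.

{\it Step 3: The bound on $\beta$.} Let $f_*(2n):=2^n$ and $f_*(2n+1):=0$.
Then $(Cf_*)(2n)=2^{-n}$ and $(Cf_*)(2n+1)=0$, so $f_*\in\cH_-$ and
$\|f_*\|_-^2=4/3$. For $g\in e_0+\sF_{R_2}$, the inequality \eqref{eq:CS}
gives $1\le\|g\|_+\|f_*\|_-$. Thus $\beta\ge3/4$. \qed

\begin{rem}
The step that fails in \cite{Y1} is Lemma 3.7. It claims that the least
norm of an extension to $E$ of a function in $l^2(R)$, computed for
$A+\varepsilon I$, tends to the least norm of an extension in $\cH_-$ as
$\varepsilon\to0$. In our example take $R=\{0\}\cup R_2$ and the function
$e_0$. For $\varepsilon>0$ the extensions lie in $e_0+l^2(R_1)$, so their
squared norms are at least $\alpha\ge4$. In $\cH_-$, however, $f_*$ is an
extension of squared norm $4/3$. The proof of the lemma compares the dual
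norms only on $\overline{\sF_R}$, whereas the limiting dual norm is finite
on all of $\sG_R$.
\end{rem}

\section{Proofs of Theorem \ref{thm:PI} and Theorem \ref{thm:Gibbs}}
We recall two forms of the Schur complement. The first is Gram's formula:
for a strictly positive matrix $T$ and a finite set $\eta\not\ni x$,
\begin{equation}\label{eq:Gram}
\det T_{x\eta}/\det T_\eta=\min\{(f,Tf)_0:\ f\in e_x+\sF_\eta\}.
\end{equation}
For the second, let $T$ be a bounded positive operator on $\cH_0$ with
bounded inverse, and let $\varphi\in l^2(\La)$. Then
\begin{equation}\label{eq:Schur}
\big(\varphi,((T^{-1})_\La)^{-1}\varphi\big)_0
=\min\{(f,Tf)_0:\ f\in\cH_0,\ P_\La f=\varphi\}.
\end{equation}
Indeed, $f_0:=T^{-1}((T^{-1})_\La)^{-1}\varphi$ satisfies the constraint,
and it is the minimizer because $Tf_0$ is orthogonal to $l^2(\La^c)$.

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Write $P:=P_{\La^c}$. For $T=I+A$ we have $T^{-1}=I-K$, and so
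$((T^{-1})_\La)^{-1}=I+A_{[\La]}$. Subtract $\|\varphi\|_0^2$ from both
sides of \eqref{eq:Schur} and minimize over
$\varphi\in e_{x_0}+\sF_{\xi_\La}$. By \eqref{eq:Gram} this gives
\begin{equation}\label{eq:pen}
\alpha_{[\La]}=\min\big\{\|f\|_-^2+\|Pf\|_0^2:\
 f\in\cH_0,\ P_\La f\in e_{x_0}+\sF_{\xi_\La}\big\}.
\end{equation}
Restricting to $Pf=0$ shows that $\alpha_{[\La]}\le\alpha_\La$. On the
other hand, by \eqref{eq:w}, every $f$ in \eqref{eq:pen} satisfies
\[
(f,w)_-=(f,Aw)_0=\alpha+(Pf,PAw)_0 .
\]
Expanding the squares, we find
\[
0\le\|f-w\|_-^2+\|Pf+PAw\|_0^2
=\|f\|_-^2+\|Pf\|_0^2-\alpha+\|PAw\|_0^2 .
\]
Consequently
\begin{equation}
\alpha-\|P_{\La^c}Aw\|_0^2\ \le\ \alpha_{[\La]}\ \le\ \alpha_\La .
\end{equation}
Since $Aw\in l^2(E)$, both bounds tend to $\alpha$ as $\La\uparrow E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gibbs}]
{\it Gibbsianness.} Let $\zeta=\{x_1,\dots,x_m\}\subset\La\subset\De\Subset E$
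and $\eta:=\xi\sm\La$. Let $\alpha_i$ be the value of $\alpha$ for the site
$x_i$ and the set $R_1=x_1\cdots x_{i-1}\eta$. Add the points of $\zeta$
one at a time. Then \eqref{eq:Gram} and Theorem \ref{thm:PI} give,
respectively, the two equalities
\begin{equation}\label{eq:ratios}
\lim_{\De\uparrow E}\frac{\det A_{\zeta\eta_\De}}{\det A_{\eta_\De}}
=\alpha_1\cdots\alpha_m
=\lim_{\De\uparrow E}\frac{\mu_\De(\zeta\eta_\De)}{\mu_\De(\eta_\De)} .
\end{equation}
The left side is $e^{-H_\La(\zeta;\xi)}$. So the energy exists, and it is
finite under (H) by Theorem \ref{thm:VP}(b). Divide \eqref{eq:ratios} by
its sum over $\zeta\subset\La$, to which $\zeta=\emptyset$ contributes $1$.
For every $\xi$ we obtain
\[
\gamma_\La(\zeta;\xi)=\lim_{\De\uparrow E}
\mu\big(\{\omega:\omega_\La=\zeta\}\,\big|\,\cF_{\De\sm\La}\big)(\xi).
\]
By martingale convergence along an exhausting sequence, the right side is
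$\mu$-almost surely the conditional probability given $\cF_{\La^c}$. Hence
$\mu$ is a Gibbs measure.

{\it Uniqueness.} Subtracting from the vectors $e_x$, $x\in\zeta$, their
projections onto $\sF_{\eta_\De}$ does not change the Gram determinant
$\det A_{\zeta\eta_\De}$. Therefore
\[
\frac{\det A_{\zeta\eta_\De}}{\det A_{\eta_\De}}
=\det\big((e_x,(I-Q_{\eta_\De})e_y)_-\big)_{x,y\in\zeta}.
\]
Letting $\De\uparrow E$ and using \eqref{eq:pair}, we get
\begin{equation}\label{eq:Phi}
e^{-H_\La(\zeta;\xi)}=\det\Phi^{\La,\xi}_\zeta,\qquad
\Phi^{\La,\xi}:=P_\La A(I-Q_{\xi\sm\La})P_\La .
\end{equation}
As operators on $\cH_0$, $0\le\Phi^{\La,\xi}\le P_\La AP_\La$. By
\eqref{eq:Lens}, $\gamma_\La(\,\cdot\,;\xi)$ is the DPP with kernel
$K^{\La,\xi}:=I-(I+\Phi^{\La,\xi})^{-1}$.

Let $\nu$ be a Gibbs measure and fix finite sets $\La_n\uparrow E$. We claim
that
\begin{equation}\label{eq:tail}
Q_{\xi\sm\La_n}\to0\ \text{ strongly in }\cH_-,\quad
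\text{for $\nu$-almost all }\xi .
\end{equation}
Under (H) this holds for every $\xi$. The projections decrease, and a
vector lying in all their ranges vanishes on every $\La_n$, so it is zero.
The case without (H), which goes beyond \cite{Y1}, is Lemma \ref{lem:tail}.

The inclusion $\cH_0\to\cH_-$ and the map $A:\cH_-\to\cH_0$ are bounded. So
\eqref{eq:Phi} and \eqref{eq:tail} give $\Phi^{\La_n,\xi}\to A$ strongly in
$\cH_0$, and
\[
K^{\La_n,\xi}-K=(I+\Phi^{\La_n,\xi})^{-1}(\Phi^{\La_n,\xi}-A)(I+A)^{-1}\to0
\]
strongly, the first factor being a contraction. For $X\Subset E$ and
$\La_n\supset X$, the Gibbs property and bounded convergence now yield
\[
\nu(\xi\supset X)=\int\det K^{\La_n,\xi}_X\,\nu(d\xi)\ \longrightarrow\ \det K_X .
\]
Thus $\nu=\mu$.
\end{proof}

\appendix
\section{Appendix}
We add three comments on the conditions (H) and (S).

\medskip
(i) {\it Operators comparable to a diagonal matrix.} Suppose that
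$cD\le A\le c'D$, where $c,c'>0$ and $D$ is diagonal with entries $d_x>0$.
Then $\|f\|_-^2$ is comparable to $\sum_xd_x|f(x)|^2$, so (H) holds. By
\eqref{eq:pair}, for $g\in\cH_+$,
\[
\|g\|_+=\sup\{|(f,g)_0|:\ f\in\cH_0,\ \|f\|_-\le1\},
\]
so $\|g\|_+^2$ is comparable to $\sum_xd_x^{-1}|g(x)|^2$. Hence
$P_\La g\to g$ in $\cH_+$, which gives (S), and $\alpha\beta=1$. This covers
all diagonal operators and, with $D=I$, the theorem of Shirai and Takahashi.

\medskip
(ii) {\it Continuity of the intensity.} In \cite[Subsection 3.3]{CY}, the
identity $\alpha\beta=1$ is used to show that $\alpha$ depends continuously
on $\xi=R_1$ in the product topology. This too can fail under (H). In the
example of Subsection 3.2, let $f_N$ equal $f_*$ on $\{0,\dots,2N\}$, equal
$-2^{N+1}$ at $2N+1$, and vanish elsewhere. Then $Cf_N$ vanishes at all odd
sites and $\|f_N\|_-^2\le4/3$. So $\alpha\le4/3$ for the configurations
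$R_1\cup\{2N+1\}$, while $\alpha\ge4$ for their limit $R_1$. The diagonally
dominant operators for which the dynamics of \cite{CY} are constructed fall
under (i), and are not affected.

\medskip
(iii) {\it Uniqueness without} (H). The estimate below is a variant of the
known formula for the mean of $T_\zeta^{-1}$ under the law \eqref{eq:Lens};
see \cite{MDK}.

\begin{lem}\label{lem:tail}
If $\nu$ is a Gibbs measure for $V$, then for $R\subset E$ and $u\in\cH_-$,
\[
\int\|Q_{\xi_R}u\|_-^2\,\nu(d\xi)\le\|P_RAu\|_0^2 .
\]
In particular, \eqref{eq:tail} holds.
\end{lem}
\begin{proof}
By monotone convergence we may assume that $R$ is finite. Fix $\xi$, and
regard $\Phi:=\Phi^{R,\xi}$ and $g:=P_RAu$ as a matrix and a column vector
on $R$. For $\zeta\subset R$, let $g_\zeta$ be the restriction of $g$ to
$\zeta$. By \eqref{eq:pair}, $Q_\zeta u=A_\zeta^{-1}g_\zeta$. If
$\Phi_\zeta$ is invertible, then $\Phi_\zeta\le A_\zeta$ gives
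\[
\|Q_\zeta u\|_-^2=(g_\zeta,A_\zeta^{-1}g_\zeta)_0
\le(g_\zeta,\Phi_\zeta^{-1}g_\zeta)_0 .
\]
The identity $\det(T+hh^*)=(1+(h,T^{-1}h)_0)\det T$ then shows that
\[
\big(1+\|Q_\zeta u\|_-^2\big)\det\Phi_\zeta\le\det(\Phi+gg^*)_\zeta .
\]
This also holds when $\det\Phi_\zeta=0$. Summing over $\zeta\subset R$ and
dividing by $\det(I+\Phi)$, we obtain
\[
1+\sum_{\zeta\subset R}\gamma_R(\zeta;\xi)\|Q_\zeta u\|_-^2
\le\frac{\det(I+\Phi+gg^*)}{\det(I+\Phi)}
=1+(g,(I+\Phi)^{-1}g)_0\le1+\|g\|_0^2 .
\]
Integration with respect to $\nu$ proves the estimate.

Now take $R=\La_n^c$. The sequence $\|Q_{\xi\sm\La_n}u\|_-^2$ decreases and
its integral tends to zero, so it tends to zero almost surely. Letting $u$
run through a countable dense subset of $\cH_-$ gives \eqref{eq:tail}.
\end{proof}

\end{document}
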